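\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amscd}
\usepackage{fullpage}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\rQch}{\operatorname{Qcoh}}
\newcommand{\rGr}{\operatorname{Gr-}\hskip -2pt}
\newcommand{\rQgr}{\operatorname{Qgr-}\hskip -2pt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\uExt}{\underline{\Ext}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Which closed subschemes of a noncommutative scheme are well-closed?}
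\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E10, 18A40, 14A22, 16S38}
\keywords{Grothendieck category, well-closed subcategory, projective effacement, noncommutative projective scheme, Gabriel product}

\begin{document}

\begin{abstract}
A closed subcategory $Z$ of a Grothendieck category $X$ is well-closed if there is a functor which acts like tensoring with the ideal of $Z$. For locally noetherian $X$, Rogalski characterized this property by the existence of projective effacements. We prove the characterization for all Grothendieck categories, and in the locally noetherian case we reduce it to a finiteness condition on $\Ext^1$. We then show that all closed subcategories are well-closed in a class of noncommutative projective schemes which includes the quantum planes and the Sklyanin $3$-spaces. In contrast, for each $n \geq 4$ there is a quantum $\mb{P}^n$ with a closed subcategory that is not well-closed. We also show that a Gabriel product of well-closed subcategories need not be well-closed.
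\end{abstract}

\maketitle

\section{Introduction}

In Van den Bergh's theory of noncommutative blowing up \cite{VdB}, a space is a Grothendieck category $X$, and the role of a closed subscheme is played by a \emph{closed subcategory} $Z$, meaning a full subcategory which is stable under subquotients, direct sums, and products. The ideal sheaf of $Z$ is replaced by a functor. Let $i^!(M)$ be the largest subobject of $M$ lying in $Z$, and let $G_Z: X \to X$ be the left exact functor whose value on an injective object $E$ is $E/i^!(E)$. When $X$ is a module category and $Z$ consists of the modules killed by an ideal $I$, this functor is $\Hom(I,-)$. To form a Rees algebra one wants the analog of $-\otimes I$, so one calls $Z$ \emph{well-closed} if $G_Z$ has a left adjoint $F_Z$. The possible obstruction is that products in $X$ need not be exact.

The closest earlier work is Rogalski's paper \cite{Ro1}. If $S$ is a collection of objects, an \emph{$S$-projective effacement} of $M$ is an epimorphism $\underline{M} \to M$ which factors through every epimorphism onto $M$ with kernel in $S$. The main theorem of that paper \cite[Theorem 1.1]{Ro1} is the equivalence of conditions (1)--(3) below when $X$ is locally noetherian. Our first result removes this hypothesis, and adds a more practical criterion when it does hold.

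\begin{theorem} (Theorem~\ref{thm:equivs}.)
\label{thm:main1}
Let $Z$ be a closed subcategory of an arbitrary Grothendieck category $X$, and let $S$ consist of the injective objects of the category $Z$. The following are equivalent:
\begin{enumerate}
\item $Z$ is well-closed in $X$.
\item For each $M \in X$, the functor $\Ext^1_X(M,-)$ preserves products of objects of $S$.
\item Each object of $X$ has an $S$-projective effacement.
\end{enumerate}
If $X$ is locally noetherian and $W$ is the direct sum of the indecomposable injectives of $Z$, one from each isomorphism class, then these are also equivalent to:
\begin{enumerate}
\item[(4)] $\Ext^1_X(M,W)$ is a finitely generated $\End(W)$-module for each noetherian $M \in X$.
\end{enumerate}
\end{theorem}

\noindent In fact (2) and (3) are equivalent for any collection $S$ whatsoever. The case $S = X$ is essentially a theorem of Roos \cite[Theorem 1.3]{Roos}, and the case $S = Z$ removes the noetherian hypothesis from Rogalski's characterization of very well-closed subcategories \cite[Theorem 1.2]{Ro1}.

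The larger part of the paper concerns the question of when these conditions hold. The main case of interest is the noncommutative projective scheme $\rQgr A$ of Artin and Zhang \cite{AZ}. Here and below, a \emph{graded algebra} is a connected $\mb{N}$-graded algebra over a field $k$ which is left and right noetherian. When $A$ satisfies the $\chi$ condition, two kinds of closed subcategories are shown to be well-closed in \cite[Section 6]{Ro1}: those defined by an ideal of $A$, and those built from finitely many closed points. We give two much broader results. The first replaces a point by a projective scheme of any dimension, embedded in any way.

\begin{theorem} (Theorem~\ref{thm:intrinsic}.)
\label{thm:main2}
Let $A$ be a graded algebra satisfying $\chi$, such that $\rQgr A$ has finite cohomological dimension. Let $Z$ be a closed subcategory of $\rQgr A$ which, as an abstract category, is equivalent to $\rQgr C$ for a graded algebra $C$ satisfying $\chi$ on the left. Then $Z$ is well-closed.
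\end{theorem}

The second places its hypotheses on $A$ and on the simple objects of $Z$. Schematic algebras, introduced by Van Oystaeyen and Willaert \cite{VW}, are those for which $\rQgr A$ has a finite cover by Ore localizations.

\begin{theorem} (Theorem~\ref{thm:ambient}.)
\label{thm:main3}
Let $A$ be a graded algebra and let $Z$ be a closed subcategory of $\rQgr A$. Then $Z$ is well-closed in each of the following cases:
\begin{enumerate}
\item There are homogeneous normal elements $g_1, \dots, g_r \in A$ of positive degree such that $A/(g_1, \dots, g_r)$ agrees in large degree with a twisted homogeneous coordinate ring $B(Y,\mc{L},\sigma)$, where $\mc{L}$ is $\sigma$-ample.
\item $A$ is schematic, and each simple object of $Z$ is represented by a finitely generated module with bounded Hilbert function.
\end{enumerate}
\end{theorem}

\noindent By case (1), \emph{every} closed subcategory of a quantum $\mb{P}^2$ or of a Sklyanin $\mb{P}^3$ is well-closed.

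These results might suggest that well-closedness is automatic, at least in smooth noncommutative projective schemes. No closed subcategory of a locally noetherian category which fails to be well-closed was known in \cite{Ro1}. That paper also leaves open a question going back to Van den Bergh: is the Gabriel product $Z_1 \cdot Z_2$ of well-closed subcategories, which corresponds to the product of their ideals, again well-closed? (See the comments after Definition 5.2 and Lemma 5.7 there.) We settle both matters.

\begin{theorem} (Theorems~\ref{thm:Pn} and \ref{thm:gabriel}.)
\label{thm:main4}
\begin{enumerate}
\item Let $\operatorname{char} k = 0$ and $n \geq 4$. There is a noetherian Artin--Schelter regular domain $A$ of dimension $n+1$, generated in degree $1$ and with Hilbert series $(1-t)^{-n-1}$, such that $\rQgr A$ has a semisimple closed subcategory which is not well-closed.
\item There is a locally noetherian Grothendieck category with a well-closed subcategory $Z$ such that $Z \cdot Z$ is not well-closed.
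\end{enumerate}
\end{theorem}

The paper is organized as follows. Section~\ref{sec:background} fixes notation. We prove Theorem~\ref{thm:main1} in Section~\ref{sec:effacements}, Theorem~\ref{thm:main2} in Section~\ref{sec:intrinsic}, and Theorem~\ref{thm:main3} in Section~\ref{sec:ambient}. The counterexamples are in Section~\ref{sec:examples}.

Our results stop short of determining all $A$ for which every closed subcategory of $\rQgr A$ is well-closed. In particular, we do not know whether every quantum $\mb{P}^3$ has this property, or whether the schematic hypothesis in Theorem~\ref{thm:main3}(2) can be dropped. Nor do we know whether the behavior in Theorem~\ref{thm:main4}(2) can occur in a category $\rQgr A$.

\section{Categorical preliminaries}
\label{sec:background}

Throughout, $X$ is a Grothendieck category, all families of objects are indexed by small sets, and unadorned $\Hom$ and $\Ext$ are taken in $X$. Let $Z$ be a closed subcategory. The inclusion has the right adjoint $i^!$ and a left adjoint $i^*$, where $i^*(M) = M/K_Z(M)$ is the largest factor object of $M$ in $Z$. The functor $K_Z$ preserves epimorphisms: if $f: M \to N$ is one, then $N/f(K_Z(M))$ is a factor of $i^*(M)$ and so lies in $Z$.

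The category $Z$ is Grothendieck, with the same sums and products as $X$, and it is locally noetherian if $X$ is. We write $E_Z(N)$ for an injective hull in $Z$. The injectives of $Z$ are exactly the objects $i^!(E)$ with $E$ injective in $X$. If $Z_1$ and $Z_2$ are closed, their \emph{Gabriel product} $Z_1 \cdot Z_2$ consists of the objects having a subobject in $Z_2$ with factor in $Z_1$. It is again closed \cite[Proposition 3.3.6]{VdB}.

We say that $f: M' \to M$ \emph{kills} a class $\xi \in \Ext^i(M,N)$ if $f^*\xi = 0$. For $i = 1$ this means that $f$ lifts to the middle term of the extension $\xi$. Thus an $S$-projective effacement of $M$ is the same as an epimorphism onto $M$ which kills $\Ext^1(M,N)$ for all $N \in S$.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item The natural map $\Ext^1(M, \prod N_\alpha) \to \prod \Ext^1(M,N_\alpha)$ is always injective.
\item For $i \geq 1$, any finite subset of $\Ext^i(M,N)$ is killed by an epimorphism onto $M$.
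\item Let $X$ be locally noetherian and let $M$ be noetherian. Any epimorphism onto $M$ restricts to an epimorphism from a noetherian subobject. The functors $\Ext^i(M,-)$ commute with direct sums and direct limits.
\item If each member of a set of generators has an $S$-projective effacement, then so does each object of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $0 \to \prod N_\alpha \to L \to M \to 0$ is in the kernel, then each projection $\prod N_\alpha \to N_\beta$ extends to $L$. These extensions together give a retraction.

(2) A Yoneda extension $0 \to N \to L_i \to \dots \to L_1 \to M \to 0$ is killed by $L_1 \to M$. Now iterate.

(3) The first statement holds because every object is the directed union of its noetherian subobjects. The second is standard; see \cite[Lemma 2.5(2)]{Ro1}.

(4) This is \cite[Lemma 4.2(3)]{Ro1}.
\end{proof}

For a graded algebra $A$, let $\rGr A$ be the category of graded right modules, with shifts $M(n)_j = M_{n+j}$, and put $A_+ = A_{\geq 1}$. We write $\uHom$ and $\uExt$ for the direct sums over all shifts. A module is \emph{torsion} if each element is annihilated by some $A_{\geq n}$, and $\rQgr A$ is the quotient of $\rGr A$ by the torsion modules. The quotient functor $\pi$ has a right adjoint $\omega$, whose values are torsionfree. The objects $\mc{O}(n) = \pi A(n)$ are noetherian generators, and
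\[
(R^i\omega N)_d = \Ext^i(\mc{O}(-d), N).
\]
If $Q$ is a torsionfree injective module, then $\pi Q$ is injective and $\omega\pi Q = Q$, and all injectives of $\rQgr A$ arise in this way. Writing $H^i_{\mf{m}}(M) = \varinjlim \uExt^i_A(A/A_{\geq n}, M)$, the map $M \to \omega\pi M$ has kernel $H^0_{\mf{m}}(M)$ and cokernel $H^1_{\mf{m}}(M)$, while $R^i\omega(\pi M) = H^{i+1}_{\mf{m}}(M)$ for $i \geq 1$. For all of this see \cite[Section 7]{AZ}.

The algebra $A$ satisfies $\chi$ if $\uExt^i_A(k,M)$ is finite dimensional for all $i$ and all finitely generated $M$. In that case $\rQgr A$ is \emph{Ext-finite}: all Ext groups between noetherian objects are finite dimensional \cite[Corollary 7.3]{AZ}.

\section{Effacements in arbitrary Grothendieck categories}
\label{sec:effacements}

The effacements in \cite[Proposition 4.5]{Ro1} are universal extensions, and the noetherian hypothesis serves to cut $S$ down to a small set. We also use a universal extension, but we obtain smallness in another way: for our purposes an extension matters only through the set of maps from a generator which kill it. Let $R^1\prod$ denote the first right derived functor of the product in $X$.

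\begin{proposition}
\label{prop:general}
For any collection $S$ of objects of a Grothendieck category $X$, the following are equivalent:
\begin{enumerate}
\item $R^1\prod (N_\alpha) = 0$ for every family $(N_\alpha)$ in $S$.
\item The map $\Ext^1(M, \prod N_\alpha) \to \prod \Ext^1(M,N_\alpha)$ is bijective for every $M \in X$ and every family $(N_\alpha)$ in $S$.
\item Each object of $X$ has an $S$-projective effacement.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1) \implies (2)$. By Lemma~\ref{lem:basic}(1) we need only prove surjectivity. Given extensions $0 \to N_\alpha \to L_\alpha \to M \to 0$, their product is exact by (1). Its pullback along the diagonal $M \to \prod M$ has the given extensions as components.

$(2) \implies (3)$. Fix $M$ and a generator $U$. For an extension class $\xi \in \Ext^1(M,N)$, let $H(\xi) \subseteq \Hom(U,M)$ be the set of maps which kill $\xi$. The power set of $\Hom(U,M)$ is small. Hence there is a small family $\xi_\alpha \in \Ext^1(M,N_\alpha)$, with $N_\alpha \in S$, such that every set $H(\xi)$ with $N \in S$ occurs among the $H(\xi_\alpha)$.

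By (2) there is $\eta \in \Ext^1(M, \prod N_\alpha)$ with components $\xi_\alpha$. Then $H(\eta) \subseteq H(\xi_\alpha)$ for all $\alpha$. The evaluation map
\[
p: \bigoplus_{f \in H(\eta)} U \longrightarrow M
\]
is an epimorphism, because $U$ generates the middle term of $\eta$. If $\xi \in \Ext^1(M,N)$ with $N \in S$, then $H(\eta) \subseteq H(\xi)$. So each component of $p$, and hence $p$ itself, lifts to the middle term of $\xi$.

$(3) \implies (1)$. Choose exact sequences $0 \to N_\alpha \to E_\alpha \to C_\alpha \to 0$ with $E_\alpha$ injective. Then $R^1\prod(N_\alpha)$ is the cokernel of $q: \prod E_\alpha \to \prod C_\alpha$. Let $p$ be an $S$-projective effacement of $\prod C_\alpha$. It kills the pullback to $\prod C_\alpha$ of each of our sequences, so the $\alpha$th component of $p$ lifts to $E_\alpha$. Thus the epimorphism $p$ factors through $q$, and $q$ is an epimorphism.
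\end{proof}

\begin{theorem}
\label{thm:equivs}
Let $Z$ be a closed subcategory of a Grothendieck category $X$, and let $S$ consist of the injective objects of $Z$.
\begin{enumerate}
\item $Z$ is well-closed if and only if $S$ satisfies the equivalent conditions of Proposition~\ref{prop:general}.
\item Suppose that $X$ is locally noetherian, and let $W$ be the direct sum of the indecomposable injectives of $Z$, one from each isomorphism class. A noetherian object $M$ has an $S$-projective effacement if and only if $\Ext^1(M,W)$ is a finitely generated $\End(W)$-module. Consequently $Z$ is well-closed if and only if this holds for all noetherian $M$, or equivalently for all $M$ in a set of noetherian generators.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The equivalence of well-closedness with the vanishing of $R^1\prod$ on $S$ is due to Van den Bergh \cite[Proposition 3.4.7]{VdB}; we recall the argument. By the special adjoint functor theorem, the left exact functor $G_Z$ has a left adjoint if and only if it preserves products. Since products are left exact and preserve injectivity, it is enough to test products of injectives $E_\alpha$ of $X$. As $i^!$ preserves products, the map in question is
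\[
\prod E_\alpha \Big/ \prod i^!(E_\alpha) \longrightarrow \prod \big(E_\alpha/i^!(E_\alpha)\big).
\]
It is a monomorphism with cokernel $R^1\prod (i^!(E_\alpha))$, and the objects $i^!(E_\alpha)$ range over $S$.

(2) Suppose that $\Ext^1(M,W)$ is finitely generated. By Lemma~\ref{lem:basic}(2), some epimorphism $p$ kills a finite generating set. Since $p^*$ is $\End(W)$-linear, $p$ kills all of $\Ext^1(M,W)$. Every $N \in S$ is a direct sum of indecomposable injectives of $Z$, and so is a summand of a direct sum of copies of $W$. By Lemma~\ref{lem:basic}(3), $p$ kills $\Ext^1(M,N)$.

Conversely, let $M' \to M$ be an $S$-projective effacement. By Lemma~\ref{lem:basic}(3) we may assume that $M'$, and hence the kernel $L$, is noetherian. The connecting map
\[
\Hom(i^*(L), W) = \Hom(L,W) \longrightarrow \Ext^1(M,W)
\]
is surjective. The injective hull in $Z$ of the noetherian object $i^*(L)$ is a finite sum of indecomposables, so $i^*(L)$ embeds in some $W^{\oplus r}$. Since $W$ is injective in $Z$, restriction gives a surjection $\End(W)^{\oplus r} \to \Hom(i^*(L),W)$. Both surjections are $\End(W)$-linear. The last statement follows from (1) and Lemma~\ref{lem:basic}(4).
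\end{proof}

The construction of $F_Z$ from effacements in the proof of \cite[Theorem 5.1]{Ro1} uses no chain condition. So the formula $F_Z(M) = K_Z(\underline{M})$ found there, where $\underline{M} \to M$ is an $S$-projective effacement with kernel in $S$, now applies to every well-closed subcategory.

A closed subcategory is \emph{very well-closed} if it is well-closed and has exact products. By \cite[Corollary 3.4.11]{VdB}, this is equivalent to the vanishing of $R^1\prod$ on all families in $Z$. Taking $S = Z$ in Proposition~\ref{prop:general} gives the following.

\begin{corollary}
\label{cor:very}
A closed subcategory $Z$ of any Grothendieck category $X$ is very well-closed if and only if each functor $\Ext^1(M,-)$ preserves products of objects of $Z$, if and only if each object of $X$ has a $Z$-projective effacement. \qed
\end{corollary}

Next, we turn the sufficient condition for points in \cite[Theorem 1.3]{Ro1} into an exact one.

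\begin{corollary}
\label{cor:semisimple}
Let $X$ be locally noetherian. Let $\{P_j\}$ be pairwise non-isomorphic simple objects whose direct sums form a closed subcategory $Z$. Then $Z$ is well-closed if and only if
\[
\sum_j \dim_{\End(P_j)} \Ext^1(M,P_j) < \infty
\]
for all noetherian $M \in X$.
\end{corollary}
\begin{proof}
Here $W = \bigoplus P_j$, $\End(W) = \prod \End(P_j)$, and $\Ext^1(M,W) = \bigoplus \Ext^1(M,P_j)$. Apply Theorem~\ref{thm:equivs}(2).
\end{proof}

\section{Closed subcategories which are projective schemes}
\label{sec:intrinsic}

In this section we show that the structure of the category $Z$ alone can force it to be well-closed. The reason is that all injectives of a noncommutative projective scheme have left resolutions of the same shape.

\begin{lemma}
\label{lem:resolution}
Let $C$ be a graded algebra such that $\dim_k \uExt^i_{C^{op}}(k,C) < \infty$ for all $i$. There are noetherian objects $N_0, N_1, \dots$ in $\rQgr C$ such that every injective $E \in \rQgr C$ has a resolution $\dots \to V_1 \to V_0 \to E \to 0$ in which $V_i$ is a summand of a direct sum of copies of $N_i$.
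\end{lemma}
\begin{proof}
Let $F_\bullet$ be a resolution of the left module $k$ by finitely generated graded free modules, and choose $t_i \geq 0$ such that $F_i$ is generated in degrees at most $t_i$. The module $Q = \omega E$ is injective and torsionfree. Since $Q \otimes_C F_\bullet = \uHom_C(\uHom_{C^{op}}(F_\bullet, C), Q)$, we obtain
\[
\Tor_i^C(Q,k) = \uHom_C(\uExt^i_{C^{op}}(k,C), Q) = 0
\]
for all $i$. Therefore $\Tor_i^C(Q_{\geq 0}, k) \cong \Tor_{i+1}^C(Q/Q_{\geq 0}, k)$. The left side vanishes in negative degrees. The right side is a subquotient of $(Q/Q_{\geq 0}) \otimes_C F_{i+1}$, so it vanishes in degrees greater than $t_{i+1}$.

The module $Q_{\geq 0}$ is bounded below, so it has a minimal graded free resolution. By what we have shown, its $i$th term is generated in degrees between $0$ and $t_{i+1}$. Apply $\pi$, and take $N_i = \bigoplus_{j=0}^{t_{i+1}} \pi C(-j)$.
\end{proof}

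We say that $M$ has \emph{finite projective dimension} if $\Ext^i(M,-) = 0$ for $i \gg 0$. Finite cohomological dimension of $\rQgr A$ means that the objects $\mc{O}(n)$ have this property, so the next result contains Theorem~\ref{thm:main2}. Its proof is a descending induction of the kind used for Serre's vanishing theorem.

\begin{theorem}
\label{thm:intrinsic}
Let $X$ be an Ext-finite locally noetherian Grothendieck $k$-category. Let $Z$ be a closed subcategory which is equivalent to $\rQgr C$, with $C$ as in Lemma~\ref{lem:resolution}. Assume either that $X$ is generated by noetherian objects of finite projective dimension, or that $Z$ has finite global dimension. Then $Z$ is well-closed.
\end{theorem}
\begin{proof}
Let $M$ be a noetherian object, of finite projective dimension in the first case. By Theorem~\ref{thm:equivs} and Lemma~\ref{lem:basic}(4), it suffices to find one epimorphism onto $M$ which kills $\Ext^1(M,E)$ for all injectives $E$ of $Z$.

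For each such $E$, break the resolution of Lemma~\ref{lem:resolution} into exact sequences $0 \to L_{i+1} \to V_i \to L_i \to 0$ in $Z$, with $L_0 = E$. Starting from $\xi = \xi_0 \in \Ext^1(M,E)$, the connecting maps give classes $\xi_i \in \Ext^{i+1}(M,L_i)$. There is an $m$, independent of $E$ and $\xi$, for which $\xi_m = 0$. This is clear in the first case. In the second, $\xi_m$ is the Yoneda product of $\xi$ with a class coming from $\Ext^m_Z(E,L_m)$, and this group vanishes once $m$ exceeds the global dimension.

By descending induction we construct epimorphisms $M_i \to M$, with $M_i$ noetherian, which kill $\xi_i$ for all $E$ and $\xi$. Take $M_m = M$. Given $M_{i+1}$, the long exact sequence shows that the pullback of $\xi_i$ to $M_{i+1}$ comes from $\Ext^{i+1}(M_{i+1},V_i)$. The space $\Ext^{i+1}(M_{i+1},N_i)$ is finite dimensional, so by Lemma~\ref{lem:basic} it is killed by an epimorphism $M_i \to M_{i+1}$ with $M_i$ noetherian. By Lemma~\ref{lem:basic}(3), this epimorphism kills $\Ext^{i+1}(M_{i+1},V_i)$ for every $E$. This completes the induction, and $M_0 \to M$ is the required effacement.
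\end{proof}

\noindent Commutative graded algebras satisfy $\chi$, so the theorem covers $Z \simeq \rQch Y$ for projective $k$-schemes $Y$. Note that no compatibility between $Z$ and a shift functor on $X$ is required.

\section{Closed subcategories of noncommutative projective schemes}
\label{sec:ambient}

Let $A$ be a graded algebra and $X = \rQgr A$. When $Z = \rQgr A/I$ for an ideal $I$, the injectives $E$ of $Z$ satisfy $R^1\omega E = 0$, so that the identity maps of the $\mc{O}(n)$ are already effacements. This was deduced in \cite[Example 6.5]{Ro1} from \cite[Theorem 8.3]{AZ}. Our aim is to prove the same vanishing for closed subcategories which need not be stable under the shift.

By an \emph{Ore set} we mean a left and right Ore set $\Sigma$ of nonzero homogeneous elements of $A$ which contains an element of positive degree. The localization $\Lambda = A\Sigma^{-1} = \Sigma^{-1}A$ is a noetherian $\mb{Z}$-graded ring, flat over $A$. If $I$ is a right ideal of $A$, then $I\Lambda \cong I \otimes_A \Lambda$ denotes the right ideal of $\Lambda$ generated by its image. A graded module is \emph{degreewise finite} if its homogeneous components are finite dimensional.

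\begin{lemma}
\label{lem:ore}
Let $\Lambda = A\Sigma^{-1}$ for an Ore set $\Sigma$, and let $L$ be a graded $\Lambda$-module.
\begin{enumerate}
\item $\omega\pi L = L$ and $R^1\omega(\pi L) = 0$.
\item If $L$ is degreewise finite and $G \subseteq L$ is a graded $A$-submodule, then $(G\Lambda)_n = G_n$ for $n \gg 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $s_0 \in \Sigma$ of degree $m > 0$.

(1) An injective graded $\Lambda$-module is injective over $A$ by flatness, and it is torsionfree because $s_0$ acts bijectively. So we may compute $R^i\omega(\pi L)$ from an injective resolution of $L$ over $\Lambda$, and $\omega\pi$ leaves this resolution unchanged.

(2) We may assume that $L = G\Lambda$. Given $n$, a common denominator for a basis of $L_n$ gives $s \in \Sigma$ with $L_n s \subseteq G$. Then $G$ contains $L_n s^m s_0^j = L_{n + m(\deg s + j)}$ for all $j \geq 0$. Let $n$ run through the residues modulo $m$.
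\end{proof}

\begin{definition}
A simple object $P \in X$ is an \emph{Ore point} if $P \cong \pi L$ for a degreewise finite graded module $L$ over $A\Sigma^{-1}$, for some Ore set $\Sigma$. A graded $A$-module $M$ is \emph{divisible} if $M = MA_+$.
\end{definition}

Graded $A\Sigma^{-1}$-modules are divisible. Divisibility is preserved by extensions and by directed unions. It is also preserved by graded products: if $A_+ = \sum_{j=1}^q Aa_j$ with the $a_j$ homogeneous, then $MA_+ = \sum_{j=1}^q Ma_j$.

\begin{proposition}
\label{prop:key}
Let $Z$ be a closed subcategory of $\rQgr A$. Suppose that each simple object $P \in Z$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $P$ is an Ore point.
\item[(b)] $\omega E_Z(P)$ is divisible and $R^1\omega E_Z(P) = 0$.
\end{enumerate}
Then $R^1\omega E = 0$ for every injective object $E$ of $Z$. In particular, $Z$ is well-closed.
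\end{proposition}
\begin{proof}
\emph{Step 1: the right ideals defining $Z$.} We encode $Z$ by what Rogalski calls an ideal in a set of generators \cite{Ro2}; property \eqref{eq:stable} below is a form of the essential stability studied there. For $d \in \mb{Z}$, put
\[
I_d = \{ a \in A \mid (\omega N)_d \, a = 0 \text{ for all } N \in Z \}.
\]
Elements of $(\omega N)_d$ are maps $\mc{O}(-d) \to N$, and for $N \in Z$ they all factor through $i^*\mc{O}(-d)$. So $I_d$ is the annihilator of the canonical element of $(\omega\, i^*\mc{O}(-d))_d$. Hence $A/I_d$ is torsionfree and $K_Z(\mc{O}(-d)) = \pi I_d(-d)$. It follows that for any $N \in X$,
\begin{equation}
\label{eq:shriek}
(\omega\, i^! N)_d = \{ x \in (\omega N)_d \mid xI_d = 0 \}.
\end{equation}
Clearly $A_n I_{d+n} \subseteq I_d$. Homogeneous generators of the right ideal $A_+$, of degrees $n_j$, give an epimorphism $\bigoplus_j \mc{O}(-d-n_j) \to \mc{O}(-d)$. Since $K_Z$ preserves epimorphisms,
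\begin{equation}
\label{eq:stable}
I_d \Big/ \sum_{n \geq 1} A_n I_{d+n} \quad \text{is torsion.}
\end{equation}

Let $\mc{D}$ be the class of divisible graded modules $M$ such that $M_eI_e = 0$ for all $e$, and put
\[
I'_d = \{ a \in A \mid M_d\, a = 0 \text{ for all } M \in \mc{D} \} \supseteq I_d.
\]
Since $\mc{D}$ is closed under products, $I'_d$ is the annihilator of a single element of degree $d$ in a module from $\mc{D}$.

\emph{Step 2: localization.} Let $\Sigma$ be any Ore set, let $\Lambda = A\Sigma^{-1}$, and fix $s_0 \in \Sigma$ of degree $m > 0$. Define graded right ideals $J_d = \sum_{e} \Lambda_{e-d} I_e \Lambda$ of $\Lambda$. Then $\Lambda_n J_{d+n} \subseteq J_d$ for all $n \in \mb{Z}$, and so $sJ_d = J_{d - \deg s}$ for $s \in \Sigma$. We claim that
\begin{equation}
\label{eq:local}
J_e = I_e\Lambda \ \text{ for all } e \ll 0, \qquad \text{and} \qquad J_d = I'_d\Lambda \ \text{ for all } d.
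\end{equation}

The right ideal $J_d$ is generated by finitely many elements $\lambda_j f_j$ with $\lambda_j \in \Lambda_{e_j - d}$ and $f_j \in I_{e_j}$. Choose $s \in \Sigma$ such that each $s\lambda_j$ lies in the image of $A$. Then $s\lambda_jf_j$ lies in the image of $I_{d - \deg s}$, and so $J_{d - \deg s} = sJ_d = I_{d - \deg s}\Lambda$. We may replace $s$ here by $s_0^l s^m$ for any $l \geq 0$. Letting $d$ run through the residues modulo $m$ proves the first claim.

The module $(\Lambda/J_d)(-d)$ belongs to $\mc{D}$, and the class of $1$ in it has degree $d$. Thus $I'_d\Lambda \subseteq J_d$. For the other inclusion, take $M \in \mc{D}$ and $x \in M_d$ with annihilator $I'_d$. By divisibility we can write $x = \sum x_ja_j$, with $x_j \in M_{e_j}$ and $a_j \in A_{d - e_j}$, where the $e_j$ are so small that $J_{e_j} = I_{e_j}\Lambda$. In $M \otimes_A \Lambda$ we then have
\[
xJ_d \subseteq \sum x_j J_{e_j} = \sum x_j I_{e_j}\Lambda = 0.
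\]
By flatness the annihilator of $x \otimes 1$ in $\Lambda$ is $I'_d\Lambda$. This proves \eqref{eq:local}.

\emph{Step 3: $I'_d = I_d$ for all $d$.} Suppose this fails for some $d$. Since $A/I_d$ is torsionfree, $\pi(I'_d/I_d)(-d)$ is a nonzero noetherian subobject of $i^*\mc{O}(-d)$. Choose an epimorphism $\phi$ from it onto a simple object $P$. Then $P \in Z$.

If $P$ satisfies (b), then $\omega E_Z(P) \in \mc{D}$. But $\phi$ extends to a map $i^*\mc{O}(-d) \to E_Z(P)$, which gives an element of $(\omega E_Z(P))_d$ not annihilated by $I'_d$. This is a contradiction.

So $P = \pi L$, where $L$ is a degreewise finite module over some $\Lambda = A\Sigma^{-1}$. We use the notation of Step 2 for this Ore set. Put
\[
G'_e = \Hom_{\rGr \Lambda}(J_e(-e), L), \qquad G_e = \{ \psi \in G'_e \mid \psi(I_e\Lambda) = 0 \}.
\]
The formula $(\psi\lambda)(f) = \psi(\lambda f)$, for $\psi \in G'_e$, $\lambda \in \Lambda_n$ and $f \in J_{e+n}$, makes $G' = \bigoplus G'_e$ a graded $\Lambda$-module. It is degreewise finite, as each $J_e$ is finitely generated. The subspace $G = \bigoplus G_e$ is an $A$-submodule. By \eqref{eq:local}, $G_e = 0$ for $e \ll 0$. On the other hand, since $\omega P = L$, the map $\phi$ gives a nonzero homomorphism $I'_d(-d) \to L$ vanishing on $I_d$. It extends to $I'_d\Lambda = J_d$, and so $G_d \neq 0$.

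The $A$-module $G'/G$ is torsionfree. Indeed, if $\psi \in G'_e$ and $\psi A_+ \subseteq G$, then $\psi$ vanishes on the image of $\sum_{n \geq 1} A_nI_{e+n}$. By \eqref{eq:stable} and the torsionfreeness of $L$, it vanishes on the image of $I_e$, so $\psi \in G$. Since $G\Lambda/G$ is torsion by Lemma~\ref{lem:ore}(2), we conclude that $G = G\Lambda$. But then $G_{d - lm} = G_d s_0^{-l} \neq 0$ for all $l \geq 0$, again a contradiction.

\emph{Step 4: the vanishing.} Let $P = \pi L \in Z$ be an Ore point, with $L$ a $\Lambda$-module. Embed $L$ in an injective graded $\Lambda$-module $Q$, and let $E = i^!(\pi Q)$. This is an injective object of $Z$ containing $P$. By \eqref{eq:shriek}, \eqref{eq:local} and Step 3,
\[
(\omega E)_d = \{ x \in Q_d \mid xJ_d = 0 \}.
\]
Since $\Lambda_nJ_{d+n} \subseteq J_d$, this shows that $\omega E$ is a $\Lambda$-submodule of $Q$. So $R^1\omega E = 0$ by Lemma~\ref{lem:ore}(1), and the same holds for the summand $E_Z(P)$.

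Together with (b), this gives $R^1\omega E_Z(P) = 0$ for every simple $P \in Z$. These hulls cogenerate $Z$, because each nonzero object has a nonzero noetherian subobject and hence a simple subquotient. So any injective $E$ of $Z$ is a summand of a product of such hulls, and $R^1\omega E = 0$ by Lemma~\ref{lem:basic}(1). Thus the identity map of each $\mc{O}(n)$ is an effacement, and $Z$ is well-closed by Theorem~\ref{thm:equivs}.
\end{proof}

We now describe the algebras to which we apply this. In the right-handed version of the definition in \cite{VW}, $A$ is \emph{schematic} if there are Ore sets $\Sigma_1, \dots, \Sigma_r$ such that $\sum s_iA$ has finite codimension in $A$ for all choices of $s_i \in \Sigma_i$.

Let $Y$ be a projective $k$-scheme, $\sigma$ an automorphism of $Y$, and $\mc{L}$ a $\sigma$-ample invertible sheaf. The twisted homogeneous coordinate ring is $B = B(Y,\mc{L},\sigma) = \bigoplus_{n \geq 0} H^0(Y,\mc{L}_n)$, where $\mc{L}_0 = \mc{O}_Y$ and $\mc{L}_{n+1} = \mc{L}_n \otimes (\sigma^n)^*\mc{L}$ for $n \in \mb{Z}$. By \cite{AV}, the ring $B$ is noetherian, $\mc{L}_n$ is globally generated for $n \gg 0$, and there is an equivalence $\rQgr B \simeq \rQch Y$ taking $\pi B(-n)$ to $\mc{L}_n^{-1}$. We allow $Y = \emptyset$ and $B = 0$.

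\begin{theorem}
\label{thm:ambient}
Let $A$ be a graded algebra and let $Z$ be a closed subcategory of $\rQgr A$. Assume one of the following:
\begin{enumerate}
\item There are homogeneous normal elements $g_1, \dots, g_r \in A_+$, where $r \geq 0$, and a graded homomorphism $A/(g_1, \dots, g_r) \to B(Y,\mc{L},\sigma)$ which is bijective in large degree, where $\mc{L}$ is $\sigma$-ample.
\item $A$ is schematic, and each simple object of $Z$ has the form $\pi M$ for a finitely generated module $M$ with bounded Hilbert function.
\end{enumerate}
Then $R^1\omega E = 0$ for every injective object $E$ of $Z$, and $Z$ is well-closed.
\end{theorem}
\begin{proof}
We check the hypothesis of Proposition~\ref{prop:key}. Write a simple object of $Z$ as $P = \pi M$, with $M$ finitely generated and torsionfree. Every nonzero graded submodule of $M$ has finite codimension, so finitely many such submodules have nonzero intersection.

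Observe first that if $M$ has bounded Hilbert function and is $\Sigma$-torsionfree for an Ore set $\Sigma$, then $P$ is an Ore point. For let $L = M\Sigma^{-1}$. Any finite dimensional subspace of $L_n$ is carried injectively into a homogeneous component of $M$ by a common denominator. So $L$ is degreewise finite, and $\pi L = P$ by Lemma~\ref{lem:ore}(2).

In case (2), suppose that $M$ had nonzero $\Sigma_i$-torsion for every $i$. Then some nonzero homogeneous element would be annihilated by a right ideal $\sum s_iA$, which is impossible since $M$ is torsionfree. So $P$ is an Ore point.

Now consider case (1). If some $g_i$ acts injectively on $M$, then the submodule $Mg_i$ has finite codimension, so the Hilbert function of $M$ is eventually periodic. The powers of $g_i$ form an Ore set, and $P$ is an Ore point. Otherwise, after replacing $M$ by a nonzero submodule, we may assume that $M$ is $g_i$-power torsion for every $i$. We show that (b) then holds. Put $\mf{a} = \sum g_iA$ and $\overline{A} = A/\mf{a}$.

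Let $N$ be a finitely generated graded submodule of $\omega E_Z(P)$. Since $M$ is essential in $\omega E_Z(P)$, the $g_i$-power torsion submodule of $N$ is essential in $N$. It is annihilated by some $g_i^n$, and then it meets the submodule $Ng_i^n$ trivially. Hence $Ng_i^n = 0$. A finite sum of nilpotent ideals is nilpotent, so $N\mf{a}^l = 0$ for some $l$.

We prove by induction on $l$ that $N$ has bounded Hilbert function. Let $N'$ be the annihilator of $\mf{a}$ in $N$. Under $\rQgr \overline{A} \simeq \rQch Y$, the object $\pi N'$ becomes a coherent sheaf which is zero or has an essential simple subsheaf. Such a sheaf has finite length, so $N'$ has bounded Hilbert function. The map $x \mapsto (xg_i)_i$ embeds $N/N'$, as a graded vector space, in a finite sum of shifts of $N\mf{a}$, to which the induction hypothesis applies.

If $A$ is generated in degrees at most $c$, then a finitely generated module which is not torsion cannot vanish in $c$ consecutive large degrees. Therefore $\pi N$ has finite length. Since $N\mf{a}^l = 0$, its composition factors lie in $\rQgr \overline{A}$, and so they correspond to skyscraper sheaves $k(y)$ on $Y$.

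For such a factor $T$, the modules $\omega T$ and $R^1\omega T$ are the same over $A$ as over $\overline{A}$, as in \cite[Theorem 8.3]{AZ}. Indeed, a torsionfree injective $\overline{A}$-module $Q$ satisfies
\[
\uExt^i_A(k,Q) = \uHom_{\overline{A}}(\Tor_i^A(k,\overline{A}), Q) = 0,
\]
because the Tor groups are finite dimensional by the left noetherian property. So $H^i_{\mf{m}}(Q) = 0$ over $A$ for all $i$, and injective resolutions in $\rQgr \overline{A}$ compute $R^i\omega$ over $A$. Thus $R^1\omega T = 0$ and $\omega T = \bigoplus_{n \in \mb{Z}} H^0(Y, k(y) \otimes \mc{L}_n)$. The latter module is divisible, since for $n \gg 0$ the sheaf $\mc{L}_n$ is globally generated and $A_n \to B_n$ is onto.

By induction on length, $R^1\omega(\pi N) = 0$ and $\omega\pi N$ is divisible. Finally, $E_Z(P)$ is the directed union of the objects $\pi N$, so (b) follows from Lemma~\ref{lem:basic}(3).
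\end{proof}

\section{Examples}
\label{sec:examples}

We begin with some algebras covered by the last theorem, and then turn to counterexamples.

\begin{example}
Let $k$ be algebraically closed. If $A$ is Artin--Schelter regular of dimension $3$ and generated in degree $1$, then either $A$ or its factor by one normal element is a twisted homogeneous coordinate ring with $\sigma$-ample $\mc{L}$ \cite{ATV, AV}. If $A$ is a $4$-dimensional Sklyanin algebra, then its factor by two central quadrics is such a ring \cite{SS}. Theorem~\ref{thm:ambient}(1) also applies to homogenized enveloping algebras of finite dimensional Lie algebras, with $Y$ a projective space. With $Y = \emptyset$, it applies to skew polynomial rings and to graded algebras which are finite over their centers. In all of these cases every closed subcategory $Z$ of $\rQgr A$ is well-closed. In particular so are all Gabriel powers of $Z$, which correspond to the terms of its Rees algebra.
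\end{example}

\begin{example}
Without a finiteness assumption, even a closed point can fail to be well-closed. Let $X$ consist of the modules over $k[x_1,x_2,\dots]/(x_1,x_2,\dots)^2$ in which each element is annihilated by all but finitely many $x_i$. This is a Grothendieck category generated by finite dimensional modules. The modules annihilated by all $x_i$ form a closed subcategory $Z$ with the single simple object $k$. Since $\Ext^1(k,k) = \bigoplus_{i \geq 1} k$, Corollary~\ref{cor:semisimple} shows that $Z$ is not well-closed.
\end{example}

In a quantum projective space every closed point is well-closed, so a counterexample there has to be of another kind. We will use infinitely many shifts of a simple object which has the cohomology of a projective line. The Hom groups from a fixed generator to these shifts are almost all zero, while the $\Ext^1$ groups are almost all nonzero.

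\begin{theorem}
\label{thm:Pn}
Let $\operatorname{char} k = 0$ and $n \geq 4$. There is a noetherian Artin--Schelter regular domain $A$ of dimension $n+1$, generated in degree $1$ and with Hilbert series $(1-t)^{-n-1}$, and a simple object $P \in \rQgr A$, such that the direct sums of the objects $P(-j)$, $j \geq 0$, form a closed subcategory $Z$ which is not well-closed.
\end{theorem}
\begin{proof}
\emph{Step 1: the algebra.} Let $R = k[x,y]$. Let $\mf{g}$ be the free $R$-module with basis $u, v, w, z_1, \dots, z_{n-4}$, and define an $R$-linear map $\rho: \mf{g} \to \operatorname{Der}_k(R)$ by $\rho(z_i) = 0$ and
\[
\rho(u) = x^2\partial_x - 4xy\,\partial_y, \qquad \rho(v) = -4xy\,\partial_x + y^2\partial_y, \qquad \rho(w) = -y^2\partial_x + x^2\partial_y.
\]
Define an alternating bracket on the basis by letting all brackets involving a $z_i$ be zero, and
\[
[u,v] = 4yu - 4xv, \qquad [u,w] = 6xw - 4yv, \qquad [v,w] = 6yw + 4xu.
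\]
Extend it to $\mf{g}$ by the Leibniz rule $[a,fb] = f[a,b] + \rho(a)(f)\,b$. The map $\rho$ preserves brackets: for the three displayed pairs, both $\rho([a,b])$ and $[\rho(a),\rho(b)]$ are equal, respectively, to
\[
20x^2y\,\partial_x - 20xy^2\partial_y, \qquad 10xy^2\partial_x + (6x^3 - 4y^3)\partial_y, \qquad (4x^3 - 6y^3)\partial_x - 10x^2y\,\partial_y.
\]
It follows that the Jacobiator is $R$-trilinear and alternating. It vanishes on triples of basis elements involving a $z_i$. It also vanishes on $(u,v,w)$, since
\begin{align*}
[[u,v],w] &= -20x^2u - 20y^2v, \\
[[v,w],u] &= -4x^2u + 24y^2v - 12xyw, \\
[[w,u],v] &= 24x^2u - 4y^2v + 12xyw.
\end{align*}
Thus $\mf{g}$ is a Lie--Rinehart algebra over $R$. Its enveloping algebra acts on $R$ on the left, through multiplication and $\rho$. Let $A$ be the opposite of this enveloping algebra. It is graded with $x,y,u,v,w$ and the $z_i$ in degree $1$, and $R$ is a cyclic graded right $A$-module.

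By Rinehart's Poincar\'e--Birkhoff--Witt theorem \cite[Theorem 3.1]{Ri}, the order filtration on $A$ has associated graded ring $T = \operatorname{Sym}_R \mf{g}$, a polynomial ring in $n+1$ variables. So $A$ is a noetherian domain of global dimension at most $n+1$, with the stated Hilbert series.

\emph{Step 2: cohomology.} Let $M$ be $k$ or $R$, with its filtration concentrated in order $0$. Then $\gr M$ is the factor of $T$ by $c$ of the variables, where $c = n+1$ or $c = n-1$, respectively. So $\uExt^i_T(\gr M, T)$ vanishes for $i \neq c$, and for $i = c$ it has Hilbert series $t^{-c}h_M(t)$. The standard spectral sequence $\uExt^*_T(\gr M,T) \Rightarrow \uExt^*_A(M,A)$ of a filtered module \cite[Chapter 2]{Bj} respects the grading and degenerates. Hence the same statements hold for $\uExt^i_A(M,A)$.

Taking $M = k$ shows that $A$ is Artin--Schelter regular of dimension $n+1$, with $\uExt^{n+1}_A(k,A) = k(n+1)$. Local duality \cite{Ye, Jo} now says that the graded dual of $H^i_{\mf{m}}(R)$ is isomorphic, as a graded vector space, to $\uExt^{n+1-i}_A(R,A)(-n-1)$. So $H^i_{\mf{m}}(R) = 0$ for $i \neq 2$, and the dual of $H^2_{\mf{m}}(R)$ has Hilbert series $t^2/(1-t)^2$. For $P = \pi R$ we obtain
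\begin{equation}
\label{eq:cohomology}
\Hom(\mc{O}(-d), P(-j)) = R_{d-j}, \qquad \dim_k \Ext^1(\mc{O}, P(-j)) = j-1 \quad (j \geq 1),
\end{equation}
where the first formula holds for all $d$ and $j$. In particular the $P(-j)$ are pairwise non-isomorphic.

\emph{Step 3: $P$ is simple.} A nonzero graded submodule of $R$ is an ideal $\mf{b}$ which is stable under $\rho(u)$, $\rho(v)$ and $\rho(w)$. Suppose that it has infinite codimension. Then $\mf{b} \subseteq (q)$ for an irreducible polynomial $q$, and $\mf{b}R_{(q)} = (q^e)$ with $e \geq 1$. The $2 \times 2$ minors of the coefficient matrix of our three derivations are
\[
-15x^2y^2, \qquad x(x^3 - 4y^3), \qquad y(y^3 - 4x^3).
\]
They have no common factor, so one of them is a unit in $R_{(q)}$. Therefore $\partial_x$ and $\partial_y$ are $R_{(q)}$-linear combinations of the three derivations, and they preserve $(q^e)$. In characteristic $0$ this forces $q$ to divide both $\partial_xq$ and $\partial_yq$, which is absurd.

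\emph{Step 4: the subcategory.} Being the category of all direct sums of a set of simple objects, $Z$ is stable under subquotients and direct sums. Fix $d$. By \eqref{eq:cohomology}, the space $\bigoplus_{j \geq 0} \Hom(\mc{O}(-d),P(-j))$ is finite dimensional. So the intersection $K_d$ of the kernels of all maps from $\mc{O}(-d)$ to objects of $Z$ is a finite intersection, and $\mc{O}(-d)/K_d \in Z$. Every map from $\mc{O}(-d)$ to a product of objects of $Z$ vanishes on $K_d$, and so has image in $Z$. The product is the sum of these images as $d$ varies, so it lies in $Z$. Thus $Z$ is closed.

By \eqref{eq:cohomology} again, $\Ext^1(\mc{O},P(-j)) \neq 0$ for all $j \geq 2$. By Corollary~\ref{cor:semisimple}, $Z$ is not well-closed.
\end{proof}

\noindent The algebra $A$ satisfies $\chi$ and $\rQgr A$ has finite cohomological dimension \cite[Theorem 8.1]{AZ}. So the hypothesis on $Z$ in Theorem~\ref{thm:intrinsic} cannot be omitted, even if $Z$ has exact products.

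Our last example concerns Gabriel products. Let $D$ be a discrete valuation ring with uniformizer $p$, for instance $k[t]_{(t)}$. Let $X$ be the category of commutative squares of $D$-modules
\[
\begin{CD}
M_1 @>{\alpha}>> M_2 \\
@V{\gamma}VV @VV{\beta}V \\
M_3 @>{\delta}>> M_4
\end{CD}
\]
in which $M_2$ is a torsion $D$-module. We abbreviate such a square to $(M_1,M_2,M_3,M_4)$. The category of all commutative squares is the module category of a noetherian ring, and $X$ is stable in it under subquotients and direct sums. So $X$ is a locally noetherian Grothendieck category. A product in $X$ is the largest subobject of the componentwise product which lies in $X$. Explicitly, one replaces the second component by its torsion submodule, and the first by the preimage of that submodule.

\begin{theorem}
\label{thm:gabriel}
The subcategory $Z$ of $X$ defined by $\beta = \gamma = \delta = 0$ is well-closed, but $Z \cdot Z$ is not well-closed.
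\end{theorem}
\begin{proof}
The description of products shows that $Z$ is closed. Let $E$ be injective in $Z$, and let $T$ be an injective hull of the torsion $D$-module $E_2$. Using $(1,\alpha)$ in the first component, we embed $E$ in the object $(E_1 \oplus T, T, E_3, E_4)$ of $Z$ whose top map is the projection. This embedding splits. Hence $\alpha: E_1 \to E_2$ is onto and $E_2 = pE_2$.

The category $X$ is generated by the projective objects $(0,0,D,D)$ and $(0,0,0,D)$, together with
\[
O_n = (D,\, D/p^n,\, D,\, D/p^n), \qquad O'_n = (0,\, D/p^n,\, 0,\, D/p^n) \qquad (n \geq 1),
\]
all with the natural maps. Here
\[
\Hom(O_n,M) = \{x \in M_1 \mid p^n\alpha(x) = 0\}, \qquad \Hom(O'_n,M) = \{x \in M_2 \mid p^nx = 0\}.
\]
Given an extension $0 \to E \to M \to O_n \to 0$, lift the generator of $O_n$ to $x \in M_1$. Then $p^n\alpha(x) \in E_2 = p^n\alpha(E_1)$, so after changing $x$ by an element of $E_1$ we obtain a splitting. In the same way, $E_2 = p^nE_2$ gives $\Ext^1(O'_n,E) = 0$. By Theorem~\ref{thm:equivs}(2), $Z$ is well-closed.

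An object $M$ lies in $Z \cdot Z$ if and only if $K_Z(M) = (0,\, 0,\, \gamma M_1,\, \beta M_2 + \delta M_3)$ lies in $Z$, that is, if and only if $\beta\alpha = \delta\gamma = 0$. Let $Q = \operatorname{Frac}(D)/D$, and consider the exact sequence
\[
0 \longrightarrow (0,Q,Q,Q) \longrightarrow (Q,Q,Q,Q) \longrightarrow (Q,0,0,0) \longrightarrow 0,
\]
in which all maps between copies of $Q$ are identities. The first term $E'$ lies in $Z \cdot Z$, and $\Hom(M,E') = \Hom_D(M_4,Q)$ for $M \in Z \cdot Z$. So $E'$ is injective in $Z \cdot Z$.

Take the product in $X$ of countably many copies of this sequence. In the first component, the right-hand map becomes the inclusion into $Q^{\mb{N}}$ of its torsion submodule. This is not onto, as it misses the element $(p^{-n})_n$. Thus $R^1\prod$ does not vanish on the constant family $E'$, and $Z \cdot Z$ is not well-closed by Theorem~\ref{thm:equivs}(1).
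\end{proof}

\end{document}
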